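\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{A short semigroup proof that Navier--Stokes\\ particle trajectories are unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution of the Navier--Stokes equations in dimension $d=2,3$ with initial velocity in $H^{d/2-1}$ carries exactly one particle trajectory through each point. This theorem is due to Chemin \& Lerner (1995) in the whole space and to Dashti \& Robinson (2009) in bounded domains. We give a shorter proof that treats both dimensions at once. We begin by observing that $\dot X=u(X,t)$ has at most one solution from each point if the time integral of the $C^{1-\eps}$ seminorm of $u$ is $o(1/\eps)$ as $\eps\to0$. We then read this property off Duhamel's formula, using the classical smoothing bound for the Stokes semigroup.
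\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded open set with sufficiently smooth boundary. The velocity $u$ and pressure $p$ of an incompressible fluid in $\Omega$, with viscosity $\nu>0$ and driven by a force $f$, satisfy
\begin{equation}\label{eq:nse}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\quad \nabla\cdot u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=u_0.
\end{equation}
Our subject is the solutions in $L^\infty(0,T;H^{d/2-1})\cap L^2(0,T;H^{d/2})$. These are the finite energy solutions when $d=2$, and the local solutions of Fujita \& Kato (1964) when $d=3$. A particle trajectory is an absolutely continuous solution of
\begin{equation}\label{eq:ode}
\dot X(t)=u(X(t),t)\quad\text{for almost every }t,\qquad X(0)=a\in\Omega .
\end{equation}
The obstacle to uniqueness is that no bound on $\int_0^T\|\nabla u\|_\infty\ud t$ is available. Even for the linear equations, parabolic smoothing gives only $\|\nabla u(t)\|_\infty\le c/t$.

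We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(v,w)=\int_\Omega v\cdot w$. By $\cC$ we mean the space of bounded continuous vector fields on $\overline\Omega$ that vanish on $\partial\Omega$, with the supremum norm. For $v\in\cC$ and $0<\alpha<1$ we set
\[
[v]_\alpha=\sup_{x\ne y}\frac{|v(x)-v(y)|}{|x-y|^\alpha}.
\]
Such fields are always extended by zero to $\R^d$. This does not change $[v]_\alpha$, since a segment that leaves $\Omega$ meets $\partial\Omega$. Constants $c$ may depend on $\Omega$, $\nu$, $T$ and the Lebesgue exponents, but never on $t$ or $\eps$.

\subsection{The earlier proofs of uniqueness}

Chemin \& Lerner (1995) work in $\R^d$. They estimate each Littlewood--Paley block of $u$ in $L^1(0,T;L^2)$, deduce a logarithmic modulus of continuity, and apply an Osgood criterion; see also Chemin (2004).

Dashti \& Robinson (2009) reach bounded domains by using the weighted bound $\sqrt t\,u\in L^2(0,T;H^{d/2+1})$ instead. They control the distance between two trajectories on $[0,s]$ by Agmon's inequality, and on $[s,t]$ by the log-Lipschitz inequality of Zuazua (2002). As $s\to0$ these produce competing terms of size $(\log(1/s))^{1/2}$, and the favourable one dominates if $t$ is small. The weighted bound requires a separate energy estimate in each dimension. For $d=3$ this involves fractional powers of the Dirichlet Laplacian, a comparison of their domains with Sobolev spaces up to order $5/2$, and bounds for the pressure in $\Omega$ and on $\partial\Omega$.

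More recently, Violini (2026) has obtained a log-Lipschitz estimate for the density patch problem in $\R^2$ with $L^2$ velocity, by decomposing the initial velocity and estimating the pieces. For the different question of almost everywhere uniqueness for three-dimensional weak solutions we refer to Galeati (2024).

\subsection{Outline of the present proof}

The whole argument concerns one quantity,
\[
N_\eps(u)=\eps\int_0^T[u(t)]_{1-\eps}\ud t,\qquad 0<\eps<1,
\]
and it has three steps.
\begin{enumerate}
\item If $N_\eps(u)\to0$ as $\eps\to0$, then trajectories are unique (Theorem \ref{thm:ode}).
\item Every Stokes flow with initial value in $L^d$ has this property (Lemma \ref{lem:linear}). Giving up $\eps$ of a derivative turns $1/t$ into $t^{-1+\eps/2}$, and the prefactor $\eps$ pays for its integral.
\item The field $f-(u\cdot\nabla)u$ belongs to $L^1(0,T;L^d)$ (Lemma \ref{lem:nonlinear}). Duhamel's formula therefore writes $u$ as an integrable superposition of such Stokes flows, and $N_\eps$ is subadditive.
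\end{enumerate}
There is no log-Lipschitz inequality, splitting of the time interval, Galerkin approximation, energy estimate or fractional power, and the nonlinear term is never differentiated. Besides textbook inequalities and interpolation, we quote the analyticity of the Stokes semigroup on $L^q$. This classical linear result, recalled in Section \ref{sec:linear}, takes care of the pressure and plays the part of the heat kernel bounds in $\R^d$. For the gradient it yields just the non-integrable bound $c/t$ mentioned above.

Several of the devices are borrowed. Taking the $\eps$-th power of a difference and letting $\eps\to0$ goes back to Yudovich (1963). The semigroup estimates are used in the manner of Kato (1984) and Giga (1986). The third step passes through the bound $u\in L^2(0,T;L^\infty)$. In two dimensions without boundary this is due to Chemin \& Gallagher (2006), with a simpler proof by Ars\'enio \& Gallagher (2018). Farwig \& Giga (2024) proved it for bounded planar domains by Marcinkiewicz interpolation, and the proof that we include rests on the same interpolation idea.

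\section{A uniqueness criterion for general vector fields}\label{sec:ode}

\begin{theorem}\label{thm:ode}
Let $\Omega$ be any open subset of $\R^d$. Suppose that $u\in L^1(0,T;\cC)$ and that $N_\eps(u)\to0$ as $\eps\to0$. Then for each $a\in\Omega$ problem \eqref{eq:ode} has exactly one solution on $[0,T]$, and this solution remains in $\Omega$.
\end{theorem}

\begin{proof}
On $\R^d\times(0,T)$ the field $u$ is continuous in $x$, measurable in $t$, and bounded by the integrable function $\|u(t)\|_\infty$. Carath\'eodory's theorem (Coddington \& Levinson 1955, Chapter 2) therefore gives a solution on $[0,T]$.

Let $X$ and $Y$ be two integral curves of $u$, and put $\eta=|X-Y|$. Then $|\dot\eta|\le[u]_{1-\eps}\,\eta^{1-\eps}$ almost everywhere, so for $\delta>0$ the derivative of $(\eta+\delta)^\eps$ has modulus at most $\eps[u]_{1-\eps}$. Integrating and letting $\delta\to0$, we find
\begin{equation}\label{eq:eta}
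|\eta(t)^\eps-\eta(s)^\eps|\le N_\eps(u),\qquad s,t\in[0,T].
\end{equation}
If $\eta(s)=0$ and $\eta(t)>0$, the left-hand side tends to $1$ as $\eps\to0$, which is impossible. Hence two integral curves that meet must coincide. Points of $\partial\Omega$ are constant integral curves, so a curve that starts in $\Omega$ never reaches them.
\end{proof}

The general criterion of Dashti \& Robinson (2009, Theorem 2.1) is a special case. We show this for completeness; it is not used in the rest of the paper.

\begin{corollary}\label{cor:dr}
Let $d\ge2$, and let $\Omega$ be $\R^d$, a periodic domain, or a bounded open set with $C^1$ boundary. Suppose that $u\in L^r(0,T;H^{d/2-1})$ for some $r>1$, that $\sqrt t\,u\in L^2(0,T;H^{d/2+1})$, and in the bounded case that $u|_{\partial\Omega}=0$. Then \eqref{eq:ode} has exactly one solution on $[0,T]$.
\end{corollary}

\begin{proof}
Let $\phi(t)$ and $\psi(t)$ be the norms of $u(t)$ in $H^{d/2-1}$ and $H^{d/2+1}$. After a Sobolev extension, or a cut-off in the periodic case, we may use the Fourier transform on $\R^d$. For $\eps\le1/2$ the Cauchy--Schwarz and H\"older inequalities give
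\begin{align*}
|u(x+h)-u(x)|&\le c\left(\int_{\R^d}\frac{\min(1,|h||\xi|)^2}{|\xi|^{d+2-2\eps}}\ud\xi\right)^{1/2}\big\||\xi|^{d/2+1-\eps}\hat u\big\|_{L^2(\R^d)}\\
&\le c\,\eps^{-1/2}|h|^{1-\eps}\,\phi^{\eps/2}\psi^{1-\eps/2}.
\end{align*}
Fix $0<\gamma<1-1/r$, so that $t^{-\gamma}\phi$ is integrable. For $0<\theta\le1/2$ and $0<\tau<T$, Young's inequality and then Cauchy--Schwarz on $(0,\tau)$ yield
\[
\int_0^T\phi^\theta\psi^{1-\theta}\ud t\le\int_0^Tt^{\gamma\theta}(t^{-\gamma}\phi+\psi)\ud t
\le C_\tau+c\,\theta^{-1/2}\left(\int_0^\tau t\psi^2\ud t\right)^{1/2},
\]
with $C_\tau$ independent of $\theta$, and $c$ independent of $\theta$ and $\tau$. The choice $\theta=1/2$ and Agmon's inequality $\|u\|_\infty\le c(\phi\psi)^{1/2}$ show that $u\in L^1(0,T;\cC)$. The choice $\theta=\eps/2$ shows that $\limsup_{\eps\to0}N_\eps(u)\le c(\int_0^\tau t\psi^2\ud t)^{1/2}$, which tends to zero with $\tau$. So Theorem \ref{thm:ode} applies, a periodic field being regarded as a field on $\R^d$.
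\end{proof}

\section{The estimates for the Navier--Stokes velocity}\label{sec:estimates}

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields on $\Omega$. We understand \eqref{eq:nse} in the usual weak sense: $u\in L^2(0,T;V)$ and, for each $w\in V$ and almost every $t$,
\begin{equation}\label{eq:weak}
(u(t),w)+\nu\int_0^t(\nabla u,\nabla w)\ud s=(u_0,w)+\int_0^t(F,w)\ud s,\qquad F=f-(u\cdot\nabla)u .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d=2,3$, be bounded and open, with sufficiently smooth boundary. Let $u_0\in H^{d/2-1}(\Omega)$ and $f\in L^2(0,T;H^{d/2-1}(\Omega))$, and let
\[
u\in L^\infty(0,T;H^{d/2-1}(\Omega))\cap L^2(0,T;H^{d/2}(\Omega))
\]
solve \eqref{eq:nse}. Then for every $a\in\Omega$ problem \eqref{eq:ode} has exactly one solution on $[0,T]$, and this solution remains in $\Omega$.
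\end{theorem}

The force need not be divergence-free or satisfy a boundary condition. A boundary of class $C^2$ is smooth enough. (Dashti and Robinson remark that $C^1$ would do. We do not claim this; their proof also uses the $H^2$ regularity of the Stokes operator, for which $C^2$ is the standard hypothesis.)

\subsection{The linear flow}\label{sec:linear}

Let $\Pi$ be the orthogonal projection of $L^2$ onto $H$, let $A=-\Pi\Delta$ be the Stokes operator, and put $S(t)=e^{-\nu tA}\Pi$. For $1<q<\infty$ the projection $\Pi$ is bounded on $L^q$ (Fujiwara \& Morimoto 1977). Moreover $-A$, with domain $W^{2,q}\cap W^{1,q}_0\cap\Pi L^q$, generates an analytic semigroup on $\Pi L^q$ (Giga 1981; see Farwig \& Sohr 1994 for $C^{1,1}$ boundaries). In particular
\begin{equation}\label{eq:analytic}
\|S(t)g\|_q+t\,\|S(t)g\|_{W^{2,q}}\le c\,\|g\|_q,\qquad 0<t\le T.
\end{equation}
For $q>d/2$ we have $W^{2,q}\cap W_0^{1,q}\subset\cC$, so $S(t)g$ belongs to $\cC$ and depends continuously on $t>0$ and $g\in L^q$.

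The Gagliardo--Nirenberg inequality (Nirenberg 1959) states that
\[
\|\nabla^kv\|_\infty\le c\,\|v\|_q^{1-\theta}\|v\|_{W^{2,q}}^\theta\qquad\text{if } k\in\{0,1\}\text{ and }\theta=\frac k2+\frac d{2q}<1.
\]
For such $k$ and $q$ it turns \eqref{eq:analytic} into the familiar smoothing bound
\begin{equation}\label{eq:smooth}
\|\nabla^kS(t)g\|_\infty\le c\,t^{-\frac k2-\frac d{2q}}\,\|g\|_q .
\end{equation}
We write $Sg$ for the function $t\mapsto S(t)g$.

\begin{lemma}\label{lem:linear}
If $g\in L^d(\Omega)$, then $N_\eps(Sg)\le c\,\|g\|_d$, and $N_\eps(Sg)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:smooth} also holds in the borderline case $k=1$, $q=d$. Indeed, $S(t)g=S(t/2)v$ with $v=S(t/2)g$, and so
\[
\|\nabla S(t)g\|_\infty\le c\,t^{-3/4}\|v\|_{2d}\le c\,t^{-3/4}\|v\|_d^{1/2}\|v\|_\infty^{1/2}\le c\,t^{-1}\|g\|_d .
\]
Every Lipschitz field $w$ on $\R^d$ satisfies $[w]_{1-\eps}\le(2\|w\|_\infty)^\eps\|\nabla w\|_\infty^{1-\eps}$. Hence \eqref{eq:smooth} gives, for $g\in L^d$ and $h\in L^{2d}$,
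\[
[S(t)g]_{1-\eps}\le c\,t^{-1+\eps/2}\|g\|_d,\qquad [S(t)h]_{1-\eps}\le c\,t^{-3/4+\eps/2}\|h\|_{2d}.
\]
Integration in $t$ yields $N_\eps(Sg)\le c\|g\|_d$ and $N_\eps(Sh)\le c\,\eps\|h\|_{2d}$. Since $N_\eps$ is subadditive, it follows that
\[
\limsup_{\eps\to0}N_\eps(Sg)\le c\,\|g-h\|_d
\]
for every $h\in L^d\cap L^{2d}$, and these $h$ are dense in $L^d$.
\end{proof}

\subsection{The nonlinear term}\label{sec:nonlinear}

Two more textbook facts are needed. The first is the theorem of Hardy \& Littlewood (1928) on fractional integrals: convolution with $|t|^{-3/4}$ maps $L^{4/3}(\R)$ into $L^2(\R)$.

The second is the pair of real interpolation identities $L^2=(L^{4/3},L^4)_{1/2,2}$ and $H^{1/2}=(L^2,H^1)_{1/2,2}$ (Bergh \& L\"ofstr\"om 1976, Chapter 5; Lions \& Magenes 1972, Chapter 1). As $H^1\subset L^6$ for $d=3$, they show that $H^{d/2-1}\subset(L^{2d/3},L^{2d})_{1/2,2}$ in both dimensions. By the definition of the last space, this means that
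\begin{equation}\label{eq:K}
\int_0^\infty\frac{K(\rho)^2}{\rho^2}\ud\rho<\infty,\qquad\text{where}\quad
K(\rho)=\inf_{u_0=g+h}\big(\|g\|_{2d/3}+\rho\,\|h\|_{2d}\big).
\end{equation}

\begin{lemma}\label{lem:nonlinear}
Under the hypotheses of Theorem \ref{thm:main} we have $u\in L^2(0,T;\cC)$ and $F\in L^1(0,T;L^d)$. For almost every $t$,
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u_0+\int_0^tS(t-s)F(s)\ud s,
\end{equation}
where the integral converges absolutely in $\cC$.
\end{lemma}

\begin{proof}
By Sobolev embedding, $f$ and $\nabla u$ belong to $L^2(0,T;L^d)$. Also
\[
\|u\|_{2d}^2\le c\,\|u\|_{H^{(d-1)/2}}^2\le c\,\|u\|_{H^{d/2-1}}\|u\|_{H^{d/2}},
\]
so $u\in L^4(0,T;L^{2d})$. H\"older's inequality now gives $F\in L^{4/3}(0,T;L^{2d/3})$.

Both terms on the right of \eqref{eq:duhamel} lie in $L^2(0,T;\cC)$. For the integral this follows from the Hardy--Littlewood theorem, because by \eqref{eq:smooth}
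\[
\|S(t-s)F(s)\|_\infty\le c\,(t-s)^{-3/4}\|F(s)\|_{2d/3}.
\]
For the other term, \eqref{eq:smooth} with $q=2d/3$ and $q=2d$ gives $\|S(t)u_0\|_\infty\le c\,t^{-3/4}K(\sqrt t)$. This is square integrable, by \eqref{eq:K} and the substitution $t=\rho^2$.

To verify \eqref{eq:duhamel}, let $w$ be an eigenfunction of $A$ with eigenvalue $\lambda$; note that $w\in H^2\subset L^\infty$. For this $w$, \eqref{eq:weak} is a scalar linear equation, with solution
\[
(u(t),w)=e^{-\nu\lambda t}(u_0,w)+\int_0^te^{-\nu\lambda(t-s)}(F(s),w)\ud s .
\]
On the other hand $S(t)g\in H$ and $(S(t)g,w)=e^{-\nu\lambda t}(g,w)$ for $g\in L^2$, and by density for $g\in L^{2d/3}$. Thus the two sides of \eqref{eq:duhamel} are elements of $H$ with the same coefficients in a basis of eigenfunctions, so they are equal.

It follows that $u\in L^2(0,T;\cC)$, and hence $\|F\|_d\le\|f\|_d+\|u\|_\infty\|\nabla u\|_d$ is integrable.
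\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the seminorm $[\,\cdot\,]_{1-\eps}$ in \eqref{eq:duhamel}, integrate in $t$, and exchange the order of integration. This gives
\[
N_\eps(u)\le N_\eps(Su_0)+\int_0^TN_\eps\big(SF(s)\big)\ud s .
\]
Since $u_0\in H^{d/2-1}\subset L^d$, the first term tends to zero by Lemma \ref{lem:linear}. By the same lemma the integrand tends to zero for almost every $s$ and is at most $c\|F(s)\|_d$, which is integrable by Lemma \ref{lem:nonlinear}. Dominated convergence gives $N_\eps(u)\to0$. As $u\in L^1(0,T;\cC)$, Theorem \ref{thm:ode} completes the proof.
\end{proof}

The proof also applies to periodic domains and to $\R^d$, $d=2,3$. There $S(t)=e^{\nu t\Delta}\Pi$, estimate \eqref{eq:analytic} follows from the heat kernel and the boundedness of $\Pi$, and \eqref{eq:duhamel} is obtained by Fourier transformation. On $\R^d$ the force need not lie in $L^{2d/3}$. In Lemma \ref{lem:nonlinear} one then bounds its contribution by $c\int_0^t(t-s)^{-1/2}\|f(s)\|_d\ud s$, which is in $L^2(0,T)$ by Young's inequality.

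\section{Conclusion}

We have derived the uniqueness of particle trajectories, in both dimensions and on all of $[0,T]$ at once, from the single property $N_\eps(u)\to0$. This property survives superposition, so it only had to be checked for the linear flow.

The same property controls the dependence on the starting point. If two trajectories start at a small distance $\eta(0)>0$, then the choice $\eps=1/\log(1/\eta(0))$ in \eqref{eq:eta} gives
\[
\eta(t)\le\eta(0)^{1-\log(1+eN_\eps(u))},\qquad 0\le t\le T.
\]
The flow map is therefore H\"older continuous with every exponent less than one, up to the boundary and uniformly on $[0,T]$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

\item Ars\'enio D. \& Gallagher I. 2018, Solutions of Navier--Stokes--Maxwell systems in large energy spaces. arXiv:1811.01364.

\item Bergh J. \& L\"ofstr\"om J. 1976, {\it Interpolation spaces: an introduction.} Springer, Berlin.

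\item Chemin J.-Y. 2004, Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray. {\it S\'eminaires et Congr\`es} {\bf 9}, 99--123.

\item Chemin J.-Y. \& Gallagher I. 2006, On the global wellposedness of the 3-D Navier--Stokes equations with large initial data. {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 39}, 679--698.

\item Chemin J.-Y. \& Lerner N. 1995, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes. {\it J. Differential Equations} {\bf 121}, 314--328.

\item Coddington E.A. \& Levinson N. 1955, {\it Theory of ordinary differential equations.} McGraw-Hill, New York.

\item Dashti M. \& Robinson J.C. 2009, A simple proof of uniqueness of the particle trajectories for solutions of the Navier--Stokes equations. {\it Nonlinearity} {\bf 22}, 735--746. arXiv:0710.5708.

\item Farwig R. \& Giga Y. 2024, On square-in-time integrability of the maximum norm of a finite energy solution to the planar Navier--Stokes equations. {\it Algebra i Analiz} {\bf 36}, no.~3, 289--307.

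\item Farwig R. \& Sohr H. 1994, Generalized resolvent estimates for the Stokes system in bounded and unbounded domains. {\it J. Math. Soc. Japan} {\bf 46}, 607--643.

\item Fujita H. \& Kato T. 1964, On the Navier--Stokes initial value problem I. {\it Arch. Rational Mech. Anal.} {\bf 16}, 269--315.

\item Fujiwara D. \& Morimoto H. 1977, An $L_r$-theorem of the Helmholtz decomposition of vector fields. {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 24}, 685--700.

\item Galeati L. 2024, Almost-everywhere uniqueness of Lagrangian trajectories for 3D Navier--Stokes revisited. arXiv:2406.12788.

\item Giga Y. 1981, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces. {\it Math. Z.} {\bf 178}, 297--329.

\item Giga Y. 1986, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system. {\it J. Differential Equations} {\bf 62}, 186--212.

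\item Hardy G.H. \& Littlewood J.E. 1928, Some properties of fractional integrals I. {\it Math. Z.} {\bf 27}, 565--606.

\item Kato T. 1984, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions. {\it Math. Z.} {\bf 187}, 471--480.

\item Lions J.-L. \& Magenes E. 1972, {\it Non-homogeneous boundary value problems and applications}, Vol.~I. Springer, New York.

\item Nirenberg L. 1959, On elliptic partial differential equations. {\it Ann. Scuola Norm. Sup. Pisa} {\bf 13}, 115--162.

\item Violini A. 2026, $L^2(\R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem. arXiv:2607.10676.

\item Yudovich V.I. 1963, Non-stationary flows of an ideal incompressible fluid. {\it Zh. Vychisl. Mat. Mat. Fiz.} {\bf 3}, 1032--1066.

\item Zuazua E. 2002, Log-Lipschitz regularity and uniqueness of the flow for a field in $(W^{n/p+1,p}_{\rm loc}(\R^n))^n$. {\it C. R. Math. Acad. Sci. Paris} {\bf 335}, 17--22.

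\end{list}

\end{document}
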